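\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SSS}{\mathbb S}
\newcommand{\bd}{\mathrm b}
\newcommand{\bx}{\mathbf x}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\dat}{dat}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
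\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tcof}{tcof}

\title{Cubical Boij--S\"oderberg theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graded free complex has three basic numerical invariants: its Betti table, the Hilbert series of its homology, and the Hilbert series of the homology of its dual. For squarefree complexes, Fl{\o}ystad conjectured that the cone of these data is spanned by triplets of pure complexes, and that it is isomorphic to a cone of hypercohomology tables. We prove both conjectures over every field. We also give defining inequalities and a decomposition algorithm.

Squarefree complexes are $n$-cubes, and the three invariants are permuted by the iterated cofiber functor. The main new tool is a symmetrization of cubes by divided differences. Its transpose polarizes arbitrary graded complexes. As a consequence, the pure triplets span the data of all graded free complexes once the number of variables is allowed to grow.
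\end{abstract}

\maketitle
\tableofcontents

\section{Motivation via Betti tables}

Boij--S\"oderberg theory describes the Betti tables of graded modules up to scalar multiples: each of them is a positive rational combination of tables of pure resolutions. For Cohen--Macaulay modules this was conjectured in \cite{BS1}. Pure resolutions were constructed in characteristic zero in \cite{EFW}, and Eisenbud and Schreyer proved the conjectures over all fields \cite{ES}. The theory was then extended to arbitrary modules \cite{BS2} and to Betti tables of complexes \cite{EE}.

The Betti table is only one of three invariants. Let $F$ be a bounded minimal complex of finitely generated graded free modules over $S=\Bbbk[x_1,\dots,x_e]$, and let $F^\vee=\Hom_S(F,S)$. For a graded module $M$ let $\kappa(M)=(1-t)^e\sum_d(\dim M_d)t^d$ be the numerator of its Hilbert series. The \emph{homological data} of $F$ are
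\[
\dat(F)=\big(\beta_{i,d}(F),\ \kappa(H_iF),\ \kappa(H_iF^\vee)\big)_{i,d\in\Z}.
\]
They do not change when variables are adjoined. If $F$ resolves a module, the last entry records its local cohomology. In the introduction of \cite{F1}, Fl{\o}ystad asks which triples of such invariants occur, up to rational multiples.

For \emph{squarefree} complexes in $n$ variables he proposed an answer. Here the composite $\mathbb A\mathbb D$ of Alexander duality and standard duality has order three up to shift \cite{Y2}, and it permutes the three invariants. A complex is \emph{pure} if each of its terms is generated in a single degree. It gives a \emph{triplet of pure complexes} if its images under $\mathbb A\mathbb D$ and $(\mathbb A\mathbb D)^2$ are pure as well. Fl{\o}ystad made the following conjectures.
\begin{enumerate}
\item Triplets of pure complexes exist for all balanced triplets of degree sequences \cite[Conj.~2.11]{F1}.
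\item They give the extremal rays of the cone of homological data of squarefree complexes \cite[\S7]{F2}.
\item This cone is isomorphic to the cone of hypercohomology tables of complexes of coherent sheaves $\cF$ on projective space for which the homology sheaves of $\cF$ are $1$-regular and those of its dual are $(n+1)$-regular \cite[\S7]{F2}.
\end{enumerate}
He proved (1) when two of the three complexes are linear, using the tensor complexes of \cite{BEKS}. For (3) he constructed an injection from the second cone into the first. As far as we know, (2) and (3) have remained open.

The goal of this paper is to prove (2) and (3) over every field, and to carry the description beyond the squarefree case. The proof of (2) requires (1), which we also establish over every field.

\section{Introduction}

Our starting point is the cubical calculus of Beckert and Groth \cite{BG}. They filter the $n$-cube by cardinality, and they use the functor which forms cofibers in all $n$ directions to trade vanishing along this filtration for exactness of subcubes. We apply this functor repeatedly and keep track of homology layer by layer. This arranges the three invariants of a squarefree complex in one periodic \emph{boundary table} (\S\ref{sec:tables}). Since the functor rotates the table, any statement about one position can be proved on whichever side is most convenient.

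The first part of the paper (\S\S\ref{sec:tables}--\ref{sec:pol}) compares cubes with graded modules. A cube has $\binom nd$ unrelated vertices of cardinality $d$, while a graded module has one component of degree $d$. We bridge this gap by an explicit \emph{symmetrization} functor, which preserves boundary tables (Theorem~\ref{thm:sym}). It yields conjecture (3) (Theorem~\ref{thm:sheaves}). Its transpose replaces an arbitrary graded free complex by a squarefree one with $n!$ times its data (Theorem~\ref{thm:pol}).

In the second part (\S\S\ref{sec:flagged}--\ref{sec:decomposition}) we determine the cone. Its extremal tables are given by determinants which count non-intersecting lattice paths. We realize these numbers as multiplicities in representations of quantum $\mathfrak{gl}_m$ with $q$ transcendental, which removes any restriction on the characteristic. Symmetric powers then produce the extremal cubes (Theorem~\ref{thm:pure}), and exterior powers produce the inequalities (Theorem~\ref{thm:relations}). The main result is Theorem~\ref{thm:main}. It gives (1) and (2) (Corollary~\ref{cor:triplets}), and it answers Fl{\o}ystad's question for all graded complexes when the number of variables is not fixed (Corollary~\ref{cor:graded}). We do not determine the cone of non-squarefree complexes in a fixed number of variables.

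Several ideas are borrowed. The use of Pieri's rule and Bott's theorem to obtain purity goes back to \cite{EFW,ES}. The inequalities and the greedy algorithm are modeled on \cite{BS1,ES}. The passage from sheaves to cubes by general linear forms is a version of the zipping in \cite{F2}. The commuting operators behind symmetrization are due to Fomin and Stanley \cite{FS}, and functors which multiply cohomology tables by a scalar occur in \cite{ErS}. The path counts are of Gessel--Viennot type \cite{GV}.

We use the following conventions.
\begin{itemize}
\item We fix $n\geq1$, an arbitrary field $\Bbbk$, and $\K=\Bbbk(q)$. The results of \S\S\ref{sec:sym}--\ref{sec:pol} hold with any infinite field in place of $\K$.
\item The poset $\square^n$ consists of the subsets $R$ of $\underline n=\{1,\dots,n\}$, and $R^c$ is the complement. An \emph{$n$-cube} is a bounded complex of functors from $\square^n$ to finite-dimensional vector spaces. Complexes are indexed homologically, and $\Sigma$ is the shift.
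\item The projective cube $P_R$ is one-dimensional on the supersets of $R$ and zero elsewhere. The dual cube is $X^*\colon R\mapsto (X_{R^c})^*$.
\item For a permutation $\sigma\in S_n$ we put $\sigma[d]=\{\sigma(1),\dots,\sigma(d)\}$, and $\bar\sigma$ is the reversed word. We write $\mu_d=d!\,(n-d)!$.
\item A complex is \emph{built from} a finite list of complexes if, in the derived category, it is an iterated extension of the members of the list, each used once.
\end{itemize}

\section{Boundary tables of $n$-cubes}\label{sec:tables}

In this section we encode the three invariants in one table, and we define the candidates for the extremal rays.

\begin{con}
Let $\SSS=\mathsf{cof}^{\underline1}$ be the autoequivalence of the derived category of $n$-cubes which forms the cofiber in every direction. Writing $\tcof$ for total cofibers, we have by \cite[\S8]{BG} and its dual
\begin{equation}\label{eq:S}
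\begin{gathered}
\SSS^3\cong\Sigma^n,\qquad (\SSS X)_R\cong\tcof(X|_{[R^c,\underline n]}),\\
(\SSS^{-1}X)_{R^c}\cong\Sigma^{-|R|}\tcof(X|_{[\emptyset,R]}).
\end{gathered}
\end{equation}
For $p=sn+d$ with $s\in\Z$ and $0\leq d\leq n$ we set
\[
\bd_pX=\bigoplus_{\sigma\in S_n}(\SSS^sX)_{\sigma[d]}.
\]
This is unambiguous because $(\SSS X)_\emptyset\cong X_{\underline n}$. We have $\bd_p\SSS X\cong\bd_{p+n}X$ and $\bd_{p+3n}X\cong\Sigma^n\bd_pX$. The multiples of $n$ are called \emph{corners}.
\end{con}

\begin{defn}
A \textbf{table} is a function $\tau\colon\Z^2\to\mathbb Q$ with $\tau(p+3n,j+n)=\tau(p,j)$ and with finite support for each $p$. The \textbf{boundary table} of $X$ is $\tau_X(p,j)=\dim H_j(\bd_pX)$.
\end{defn}

\begin{rmk}\label{rmk:dictionary}
Squarefree modules over $T=\Bbbk[z_1,\dots,z_n]$ are the same as functors on $\square^n$, with $T(-R)$ corresponding to $P_R$ \cite{Y1}. Alexander duality is $X\mapsto X^*$, and $\mathbb D=\Hom_T(-,T(-\underline n))$ sends $P_R$ to $P_{R^c}$. Both $\mathbb A\mathbb D$ and $\SSS$ are the derived Nakayama functor. In a minimal complex $X=\bigoplus P_R\otimes B_R$ of projectives, $B_R\cong\tcof(X|_{[\emptyset,R]})$. Hence
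\begin{gather*}
n!\,\beta_{i,d}(X)=\tbinom nd\tau_X(-d,i-d),\\
n!\,\kappa(H_iX)=\textstyle\sum_d\binom nd\tau_X(d,i)\,t^d(1-t)^{n-d},\\
n!\,t^n\kappa(H_iX^\vee)=\textstyle\sum_d\binom nd\tau_X(2n-d,-i)\,t^d(1-t)^{n-d}.
\end{gather*}
So $\tau_X$ and $\dat(X)$ determine each other linearly.
\end{rmk}

\begin{defn}
A \textbf{window complex} is a bounded complex $G$ of finite-dimensional graded $\K[x_1,\dots,x_n]$-modules concentrated in degrees $0,\dots,n$. Let $\Kos_k(G)$ be the Koszul complex on $x_1,\dots,x_k$. In degree $d$ its terms are $G_{d-i}\otimes\bigwedge^i\K^k$. For $0\leq k\leq n$ we set
\[
\bd_{-k}G=\Sigma^{-k}\Kos_k(G)_k,\qquad \bd_kG=G_k,\qquad \bd_{n+k}G=\Kos_k(G)_n,
\]
and we extend this by $\bd_{p+3n}G=\Sigma^n\bd_pG$.
\end{defn}

\begin{notn}
Let $\ell_0,\ell_1$ be variables, and define $\ell_s$ for $s\in\Z$ by $\ell_{s+2}=\ell_{s+1}-\ell_s$. Then $\ell_{s+3}=-\ell_s$. Consider the binary forms
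\[
v_{sn+d}=\ell_s^{\,n-d}\ell_{s+1}^{\,d}\qquad(0\leq d\leq n).
\]
With $\ell_0=1$ and $\ell_1=t$ we have $v_{-k}=(1-t)^k$, $v_k=t^k$ and $v_{n+k}=t^{n-k}(t-1)^k$ for $0\leq k\leq n$. Let $\Delta(p_0,\dots,p_n)$ be the absolute value of the determinant of $v_{p_0},\dots,v_{p_n}$ in the basis $v_0,\dots,v_n$. It is invariant under a simultaneous translation by $n$, and under the translation of a single argument by $3n$.
\end{notn}

Expanding total cofibers and Koszul complexes gives the following. For every cube or window complex $X$ there is a linear functional $g_X$ on the forms of degree $n$ such that the Euler characteristics satisfy
\begin{equation}\label{eq:euler}
\chi(\bd_pX)=g_X(v_p)\qquad(p\in\Z).
\end{equation}

\begin{defn}
A \textbf{root sequence} is a strictly increasing sequence $D=(d_j)_{j\in\Z}$ of integers such that $d_{j+n}=d_j+3n$ and $v_{d_1},\dots,v_{d_n}$ are linearly independent. Root sequences are ordered termwise. The \textbf{pure table} of $D$ is
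\[
\pi_D(p,j)=\begin{cases}\Delta(p,d_1,\dots,d_n)&\text{if }d_j<p<d_{j+1},\\0&\text{otherwise.}\end{cases}
\]
\end{defn}

\begin{eg}
Let $n=3$, and let $D$ consist of the classes of $-3,-1,2$ modulo $9$. At $p=-2,\dots,6$ the determinants are $1,0,1,1,0,2,2,1,0$. Up to shift and a scalar, this is the table of the complex $T\leftarrow T(-2)^3$ given by $z_1z_2,z_1z_3,z_2z_3$, which is studied in \cite[\S2]{F1}.
\end{eg}

\section{Symmetrization of $n$-cubes}\label{sec:sym}

In this section we turn every cube into a window complex with the same boundary.

\begin{defn}
Let $\partial_1,\dots,\partial_{n-1}$ be endomorphisms of the vector space with basis $S_n$. Assume that $\partial_i\sigma\in\K\,\sigma+\K^\times\sigma s_i$, where $s_i$ swaps the positions $i$ and $i+1$. The operators
\[
\bx_w=\sum_{i_1<\dots<i_{w-1}}\partial_{i_1}\cdots\partial_{i_{w-1}}\qquad(1\leq w\leq n)
\]
form a \textbf{shuffle system} if they commute. Here $\bx_1$ is the identity.
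\end{defn}

Shuffle systems exist. Choose distinct $t_1,\dots,t_n\in\K$, and let
\[
(\partial_if)(\sigma)=\frac{f(\sigma)-f(\sigma s_i)}{t_{\sigma(i)}-t_{\sigma(i+1)}}
\]
on functions on $S_n$. These are the divided differences restricted to an orbit. So they square to zero and satisfy the braid relations. In any algebra with these relations, the products $(1+u\partial_1)\cdots(1+u\partial_{n-1})$ commute for different values of $u$ \cite[\S2]{FS}. Their coefficients are the $\bx_w$.

If $\bx$ is a shuffle system, then so is the system $\bx^\dagger$ with matrix entries $\bx_w^\dagger(\sigma',\sigma)=\bx_w(\bar\sigma,\bar\sigma')$.

\begin{con}
Fix a shuffle system. In each summand of $\bx_w$ the transpositions are applied in decreasing order, so every letter moves to the right at most once. Hence $\bx_w(\sigma',\sigma)\neq0$ implies $\sigma[d]\subseteq\sigma'[d+1]$ for all $d<n$. For a cube $X$ we put
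\[
\sym(X)_d=\bigoplus_{\sigma\in S_n}X_{\sigma[d]}.
\]
We let $x_w$ act by the matrix whose $(\sigma',\sigma)$-entry is $\bx_w(\sigma',\sigma)$ times the structure map $X_{\sigma[d]}\to X_{\sigma'[d+1]}$. The action of $x_wx_{w'}$ has entries $(\bx_w\bx_{w'})(\sigma'',\sigma)$ times a structure map. So the variables commute, and $\sym$ is an exact functor from cubes to window complexes. With $(G^*)_d=(G_{n-d})^*$ we have
\begin{equation}\label{eq:dual}
\sym_{\bx}(X)^*\cong\sym_{\bx^\dagger}(X^*).
\end{equation}
When convenient, we let one more variable $x_{n+1}$ act by zero.
\end{con}

\begin{lem}\label{lem:ulrich}
Let $|R|=r$. There is a graded $\K[x_1,\dots,x_{n+1}]$-module $U_R$, free over $\K[x_1,\dots,x_{r+1}]$ on $\mu_r$ generators of degree zero, such that $\sym(P_R)$ is the part of $U_R(-r)$ in degrees at most $n$.
\end{lem}

\begin{proof}
The module $N=\sym(P_R)$ has in degree $d$ the basis $\{\sigma: R\subseteq\sigma[d]\}$. For $0\leq w\leq r$ let $\mathcal B^w_d$ be the subset where the positions $d-w+1,\dots,d$ carry letters from $R$. We show by induction on $w$ that $(x_1,\dots,x_w)N$ is spanned by the basis elements outside $\mathcal B^w$, and that $x_{w+1}$ is injective on $N^w=N/(x_1,\dots,x_w)N$ in degrees less than $n$.

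Let $\sigma\in\mathcal B^w_d$ with $d<n$. Each term $\sigma'$ of $x_{w+1}\sigma$ arises from $\sigma$ by at most $w$ adjacent transpositions. If $\sigma'\in\mathcal B^w_{d+1}$, then the last $w$ positions of letters from $R$ have each increased by one. This forces the transpositions to be $s_d,s_{d-1},\dots,s_{d-w+1}$. Hence in $N^w$ the element $x_{w+1}\sigma$ is a nonzero multiple of the word obtained by moving the letter in position $d+1$ to position $d-w+1$.

This operation is a bijection from $\mathcal B^w_d$ onto the set of those $\sigma'\in\mathcal B^w_{d+1}$ which have a letter outside $R$ in position $d-w+1$. For $w<r$ the complement of this set is $\mathcal B^{w+1}_{d+1}$, which gives the induction step. For $w=r$ we find that $N^r/x_{r+1}N^r$ is concentrated in degree $r$, where it has dimension $\mu_r$. So $N$ is free over $\K[x_1,\dots,x_{r+1}]$ in degrees at most $n$.

Each remaining variable acts on the generators by a matrix of linear forms in $x_1,\dots,x_{r+1}$. If $r\leq n-2$, these matrices commute, as one sees in degree $r+2$. Otherwise there is at most one of them. They define $U_R$.
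\end{proof}

\begin{thm}[\textbf{Symmetrization}]\label{thm:sym}
For every $n$-cube $X$ and every $p\in\Z$ there is an isomorphism $\bd_p\sym(X)\cong\bd_pX$ in the derived category.
\end{thm}

\begin{proof}
For $0\leq p\leq n$ this is the definition. Let $p=-k$ with $1\leq k\leq n$. We first compute $\Kos_k(U_R(-r))_k$. If $k\leq r+1$, it is quasi-isomorphic to $(U_R/(x_1,\dots,x_k)U_R)_{k-r}$. This has dimension $\mu_k$ for $k=r$ and vanishes otherwise. If $k>r+1$, the Koszul complex reduces to $\K^{\mu_r}\otimes\bigwedge\K^{k-r-1}$. This lives in degrees $r,\dots,k-1$, so it vanishes in degree $k$.

Now write $X$ as a minimal complex $\bigoplus P_R\otimes B_R$, and filter it by the cardinality of $R$. Only the layer $|R|=k$ contributes, and we obtain
\[
\Kos_k(\sym X)_k\cong\bigoplus_{|R|=k}B_R^{\oplus\mu_k}\cong\Sigma^k\bd_{-k}X
\]
by \eqref{eq:S}. Finally, $\bd_p(X^*)\cong(\bd_{n-p}X)^*$ both for cubes and for window complexes. So the case $p=n+k$ follows from \eqref{eq:dual}.
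\end{proof}

\section{Polarization and complexes of sheaves}\label{sec:pol}

We give two applications of Lemma~\ref{lem:ulrich}. The first one reduces graded complexes to squarefree ones. Classical polarization does this only for multigraded complexes.

\begin{thm}[\textbf{Polarization}]\label{thm:pol}
Let $F$ be a bounded minimal complex of finitely generated graded free modules over $S=\K[x_1,\dots,x_e]$. If $s$ and $n-s$ are sufficiently large, then there is a squarefree complex $Y$ in $n$ variables with
\[
\dat(Y)=n!\,\dat(F(-s)).
\]
\end{thm}

\begin{proof}
Choose coordinates such that $x_e,\dots,x_1$ is a filter-regular sequence on all the modules $H_iF$ and $H_iF^\vee$. Then the higher Koszul homology of each sequence $x_{c+1},\dots,x_e$ on these modules has finite length. Replace $F$ by $F(-s)$. For $s$ and $n-s$ large we have $n\geq e$, and both $F$ and $F^\vee(-n)$ have the following properties.
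\begin{enumerate}
\item Their generators lie in degrees $0,\dots,n$.
\item The numerators $\kappa$ of their homology modules are polynomials of degree at most $n$.
\item The above higher Koszul homology vanishes in degrees greater than $n-e+1$.
\end{enumerate}

Fix $\lambda\in\K^\times$. We construct $Y$ from $F$ by replacing each summand $S(-d)$ by $\bigoplus_\sigma P_{\sigma[n-d]^c}$. An entry $f\colon S(-d')\to S(-d)$ of the differential is replaced by the matrix $f(\lambda\bx_1,\dots,\lambda^e\bx_e)$. Its $(\sigma',\sigma)$-entry vanishes unless $\sigma[n-d']\subseteq\sigma'[n-d]$, and in that case we multiply it by the canonical map $P_{\sigma[n-d']^c}\to P_{\sigma'[n-d]^c}$. Since the $\bx_w$ commute, $Y$ is a complex. It is minimal, and $\beta_{i,d}(Y)=n!\,\beta_{i,d}(F)$.

Let $|R|=r$ and $c=n-r+1$. Let $U$ be $U_{R^c}$, regarded as an $S$-module with $x_w$ acting as $\lambda^wx_w$. By construction and Lemma~\ref{lem:ulrich} we have $Y_R=(F\otimes_SU)_r$. We claim that for all but finitely many $\lambda$,
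\begin{equation}\label{eq:tor}
\Tor_j^S(H_iF,U)_r=0\qquad(j>0).
\end{equation}
If $c\geq e$, then $U$ is free. If $c<e$, then for $w>c$ the variable $x_w$ acts on $U$ by a matrix $\phi_w=\sum_{u\leq c}\lambda^{w-u}\phi_{wu}x_u$, where the $\phi_{wu}$ are scalar matrices independent of $\lambda$. So $U$ is resolved by the Koszul complex of the commuting operators $x_w-\phi_w$ on $S^{\mu_r}$, for $c<w\leq e$. Tensor this resolution with $H_iF$ and take the part of degree $r$. The result is a finite-dimensional complex which depends polynomially on $\lambda$. At $\lambda=0$ it has no higher homology by property (3), since $r>n-e+1$. This proves the claim.

By \eqref{eq:tor} we have $H_i(Y_R)=(H_iF\otimes_SU)_r$. Its dimension is the coefficient of $t^r$ in $\mu_r\,\kappa(H_iF)(1-t)^{r-1-n}$. Now every polynomial $h$ of degree at most $n$ satisfies
\[
h=\sum_{r=0}^n h_r\,t^r(1-t)^{n-r},\qquad h_r=[t^r]\big(h\,(1-t)^{r-1-n}\big),
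\]
as one checks on the basis $t^a(1-t)^{n-a}$. Summing over $R$ we obtain $\kappa(H_iY)=n!\,\kappa(H_iF)$.

The complex $\mathbb DY$ arises from $F^\vee(-n)$ by the same construction, with $\bx^\dagger$ in place of $\bx$. So the same argument applies to it, after excluding finitely many more values of $\lambda$.
\end{proof}

For a complex of coherent sheaves on $\mathbb P^n$ we write $\cF^\vee=R\mathcal Hom(\cF,\Sigma^n\omega)$.

\begin{thm}\label{thm:sheaves}
For every $n$-cube $X$ there is a bounded complex $\cF$ of coherent sheaves on $\mathbb P^n$ with the following properties.
\begin{enumerate}
\item For $0\leq d\leq n$ we have $\dim H_jR\Gamma(\cF(d-n))=\tau_X(d,j)$.
\item The sheaf $\mathcal H_j(\cF)$ is $1$-regular, with Hilbert polynomial $\sum_{k=0}^n\tau_X(n+k,j)\binom{t+k-1}k$.
\item The sheaf $\mathcal H_j(\cF^\vee)(n)$ is $1$-regular, with Hilbert polynomial $\sum_{k=0}^n\tau_X(-k,-j)\binom{t+k-1}k$.
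\end{enumerate}
\end{thm}

\begin{proof}
By \cite{Bei}, the functor $\cF\mapsto\bigoplus_{d=0}^nR\Gamma(\cF(d-n))$ identifies $D^b(\mathbb P^n)$ with the bounded derived category of finite-dimensional graded $\K[x_1,\dots,x_{n+1}]$-modules in degrees $0,\dots,n$. Let $\cF=\cF_\bx(X)$ correspond to $\sym(X)$. Then (1) holds. Serre duality and \eqref{eq:dual} give $\cF_\bx(X)^\vee\cong\cF_{\bx^\dagger}(X^*)(-n)$, so (3) follows from (2) for $X^*$.

Let $|R|=k$, and form $U_R$ with respect to $\bx^\dagger$. The associated sheaf $\widetilde U_R$ pushes forward to $\mathcal O^{\mu_k}$ under the finite linear projection of its support to $\mathbb P^k$. So Lemma~\ref{lem:ulrich} gives $\cF_{\bx^\dagger}(P_R)(-n)\cong\widetilde U_R(-k)$, and hence $\cF_\bx(P_R^*)\cong\widetilde U_R(-k)^\vee$. By duality for finite maps, $\cF_\bx(\Sigma^{-k}P_R^*)$ is a sheaf which pushes forward to $\mathcal O(-1)^{\mu_k}$. In particular it is $1$-regular, with Hilbert polynomial $\mu_k\binom{t+k-1}k$.

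Computing one direction at a time, we see that $\SSS\Sigma^{-k}P_R^*$ is the simple cube at $R$. So $\cF_\bx\circ\SSS^{-1}$ sends simple cubes to sheaves, and therefore it commutes with taking homology. Thus $\mathcal H_j(\cF)$ is an iterated extension of the above sheaves, one for each composition factor of $H_j(\SSS X)$. This proves (2).
\end{proof}

\begin{rmk}
Consider the cube $R\mapsto R\Gamma(\cF(|R|-n))$ whose maps are $n$ general linear forms. Its total cofibers are the hypercohomologies of twists of $\cF$ on general linear subspaces. By the regularity in (2) and (3), they are read off from the differences of the two Hilbert polynomials, and the boundary table of this cube is $n!\,\tau_X$. Up to a rotation by $\SSS$, these are the homological data which zipping assigns to $\cF$ in \cite{F2}. So Fl{\o}ystad's injection of cones is surjective, which is conjecture (3). Over a finite field one passes to a finite extension with at least $n$ elements and then restricts scalars.
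\end{rmk}

\section{Flagged modules}\label{sec:flagged}

In this section we realize the determinants $\Delta$ as multiplicities. If $\Bbbk$ has characteristic zero, the reader may put $q=1$ and work with $GL_m$.

\begin{notn}
Let $\mathbf U=U_q(\mathfrak{gl}_m)$ over $\K$, with generators $E_i,F_i,K_i^{\pm1}$. The elements $K_i$ are grouplike, and the coproduct is given by
\[
E_i\mapsto E_i\otimes1+K_iK_{i+1}^{-1}\otimes E_i,\qquad F_i\mapsto F_i\otimes K_i^{-1}K_{i+1}+1\otimes F_i.
\]
Let $\mathbf P$ be generated by all of these except $F_1$. Omitting also $E_1$ gives the Levi subalgebra. Modules are locally finite with weights in $\Z^m$, and $\cP$ is the category of such $\mathbf P$-modules. We write $N\tw d$ for the tensor product of $N$ on the right with the character $d\epsilon_1$.

For $I=\{i_1<\dots<i_m\}\subset\Z$ let $V(I)$ be the simple $\mathbf U$-module of highest weight $(i_m-m+1,\dots,i_2-1,i_1)$. For a $\mathbf U$-module $M$ we put $M(I)=\Hom_{\mathbf U}(V(I),M)$. For $J=\{j_1<\dots<j_{m-1}\}$ let $L_J\in\cP$ be the simple Levi module of highest weight $(1-m,\,j_{m-1}-m+2,\dots,j_1)$, with $E_1$ acting as zero.
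\end{notn}

We use the following two results. They hold in every characteristic because $q$ is not a root of unity; see \cite{APW} and \cite[Ch.~10]{PW}. The second one is the Borel--Weil--Bott theorem for $\mathbf P\subseteq\mathbf U$, rewritten by Frobenius reciprocity.

\begin{fact}\label{fact}
\begin{enumerate}
\item Modules over $\mathbf U$ and over the Levi subalgebra are semisimple. The characters of the simple modules are given by Weyl's formula.
\item For a $\mathbf U$-module $M$, the complex $\RHom_\cP(L_J\tw d,M)$ vanishes if $d\in J$. Otherwise it is isomorphic to $\Sigma^{-\#\{j\in J:\,j>d\}}M(J\cup\{d\})$.
\end{enumerate}
\end{fact}

We compute $\RHom_\cP(L_J,-)$ by tensoring the argument on the left with a fixed injective resolution of the trivial module. This is functorial on the level of complexes.

\begin{defn}
An \textbf{operator} on $N\in\cP$ is a morphism $y\colon N\tw1\to N$. Equivalently, it is a linear map of weight $\epsilon_1$ which commutes with all $E_i$ and with the $F_i$ for $i\geq2$. For a sign $\varepsilon$, a family of operators is an \textbf{$\varepsilon$-family} if $yy'=\varepsilon y'y$ for all of its members. For $\varepsilon=-$ we also require $y^2=0$.
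\end{defn}

\begin{con}\label{con:A}
Let $A=A^\varepsilon$ have basis $u^a$ of weight $a$, where $a\in\mathbb N^m$ if $\varepsilon=+$ and $a\in\{0,1\}^m$ if $\varepsilon=-$. Other symbols $u^a$ are read as zero. With the quantum integers $[\,\cdot\,]$, the formulas
\[
E_iu^a=[a_{i+1}]u^{a+\epsilon_i-\epsilon_{i+1}},\qquad F_iu^a=[a_i]u^{a-\epsilon_i+\epsilon_{i+1}}
\]
make $A$ the sum of the symmetric, respectively exterior, powers of the vector representation. The map $y_Au^a=u^{a+\epsilon_1}$ is an operator. The quotient $\bar A=A/y_AA=\bigoplus_s\bar A_s$ is the analogous module for $\mathfrak{gl}_{m-1}$, with $E_1$ acting as zero.

Write $I'\prec I$ if $i'_1\leq i_1<i'_2\leq i_2<\cdots$ in the case $\varepsilon=+$, and if all $i_a-i'_a$ lie in $\{0,1\}$ in the case $\varepsilon=-$. Pieri's rule gives $A\otimes V(I')\cong\bigoplus_{I'\prec I}V(I)$. Pieri's rule for the Levi subalgebra, combined with the adjunction for the finite-dimensional modules $\bar A_s$, gives
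\begin{equation}\label{eq:branch}
\RHom_\cP(L_J\tw d,\bar A\otimes N)\cong\bigoplus_{J'\prec J}\RHom_\cP(L_{J'}\tw d,N)
\end{equation}
for every bounded complex $N$ in $\cP$.

Let $M$ carry an $\varepsilon$-family $(y_w)$. Then $A\otimes M$ carries the \emph{new} operator $y_A\otimes K_1$, and the \emph{old} operators
\[
u^a\otimes z\longmapsto(\varepsilon q)^{|a|}\,u^a\otimes y_wz.
\]
Indeed, $y_A\otimes K_1$ commutes with $E_1$ because $K_1y_A=qy_AK_1$ and $K_1E_1=qE_1K_1$. The other generators cause no difficulty. The relation $K_1y_w=qy_wK_1$ shows that the new and old operators together form an $\varepsilon$-family.
\end{con}

A nonzero morphism $V(I)\tw1\to V(I')$ gives a highest weight vector of weight $\epsilon_1$ in $V(I)^*\otimes V(I')$. By Pieri's rule it forces $I\leq I'$ in the termwise order. Hence, if $\cW$ is a convex set of indices, the isotypic components of a $\mathbf U$-module $M$ indexed by $\cW$ form a subquotient $M[\cW]$ which inherits all operators.

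\begin{con}\label{con:flag}
Let $\sL,\sR\subseteq[1,n]$. Let $l_k$ and $r_k$ be the numbers of their elements less than $k$. For $0\leq k\leq n+1$ we define an interval $Z_k$ and a set $Q_k$ of \emph{frozen} entries as follows.
\begin{itemize}
\item For $\varepsilon=-$ let $m=|\sL|+|\sR|$, let $Z_k=[0,n-k]$, and let
\[
Q_k=\{k'-k:k'\in\sL,\ k'<k\}\cup\{n-k':k'\in\sR,\ k'<k\}.
\]
\item For $\varepsilon=+$ let $m=2n+1-|\sL|-|\sR|$, let $Z_k=[k,n]$, and let
\[
Q_k=\big([0,k-1]\setminus\sL\big)\cup\big([n+1,2n]\setminus(n+k-\sR)\big).
\]
\end{itemize}
The set $\cW_k$ of all $m$-element sets $I$ with $I\setminus Z_k=Q_k$ is finite and convex, and $\cW_{n+1}=\{Q_{n+1}\}$. We define the \textbf{flagged modules}
\[
M_{n+1}=V(Q_{n+1}),\qquad M_k=(A\otimes M_{k+1})[\cW_k].
\]
The module $M_k$ carries an $\varepsilon$-family $y_{k+1},\dots,y_{n+1}$, in which $y_{k+1}$ is the new operator.
\end{con}

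\begin{rmk}\label{rmk:window}
Let $J$ be given, and consider the functors $\RHom_\cP(L_J\tw d,-)$ with $d\in Z_k$. If $J\setminus Z_k\neq Q_k$, then they all vanish on $M_k$, by Fact~\ref{fact}. If $J\setminus Z_k=Q_k$, then they only see isotypic components indexed by $\cW_k$. In that case they turn the zigzag between $A\otimes M_{k+1}$ and its subquotient $M_k$ into quasi-isomorphisms.
\end{rmk}

\begin{lem}\label{lem:paths}
For $I\in\cW_0$ we have $\dim M_0(I)=\Delta(-\sL,\,B,\,n+\sR)$. Here $B=[0,n]\setminus I$ if $\varepsilon=-$, and $B=[0,n]\cap I$ if $\varepsilon=+$. Moreover, if $\varepsilon=+$ and $M_k(I)\neq0$, then $k\in\sL$ implies $k\notin I$, and $k\in\sR$ implies $n\notin I$.
\end{lem}

\begin{proof}
The dimension of $M_k(I)$ is the number of chains $I_{n+1}\prec\dots\prec I_k=I$ with $I_h\in\cW_h$. Let $\varepsilon=-$. In the step from $I_{k+1}$ to $I_k$, the frozen entries with $k'<k$ go to $Q_k$. If $k\in\sL$, the entry $-1$ has to move to $0$. If $k\in\sR$, the entry $n-k$ has to stay. The entries in $Z_{k+1}$ move by $0$ or $1$.

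Put $\omega_k=\sum_I\dim M_k(I)\bigwedge_{d\in I\cap Z_k}t^d$. We obtain $\omega_k$ from $\omega_{k+1}$ by multiplying every factor by $1+t$, then wedging with $1$ on the left if $k\in\sL$, and with $t^{n-k}$ on the right if $k\in\sR$. Therefore
\[
\omega_0=\pm\bigwedge_{k\in\sL}(1+t)^k\wedge\bigwedge_{k\in\sR}t^{n-k}(1+t)^k.
\]
After the substitution $t\mapsto-t$, the formula follows by Laplace expansion.

The map $I\mapsto n-([0,2n]\setminus I)$ identifies the chains for $(+,\sL,\sR)$ with the chains for $(-,\sR,\sL)$. The reflection $t^d\mapsto t^{n-d}$ exchanges $v_{-k}$ and $\pm v_{n+k}$. This gives the formula for $\varepsilon=+$. The last assertion expresses the two forced moves above.
\end{proof}

To a $3n$-periodic set $\Pi\subseteq\Z$ we associate the sets
\[
\sL=\{k\in[1,n-1]:-k\in\Pi\},\qquad\sR=\{k\in[1,n]:n+k\in\Pi\}.
\]
The next lemma is the boundary case of a criterion for lozenge tilings due to Ardila and Billey \cite{AB}.

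\begin{lem}\label{lem:corner}
Let $\Pi$ have $n+1$ elements per period. Then $\Delta(\Pi)\neq0$ if and only if, for all $0\leq u<n$, at most $u+1$ elements of $\Pi$ lie within distance $u$ of any given corner.
\end{lem}

\begin{proof}
The $v_p$ with $|p-sn|\leq u$ span the multiples of $\ell_s^{\,n-u}$, a space of dimension $u+1$. So the condition is necessary.

Conversely, write $[0,n]\setminus\Pi=\{h_1<\dots<h_m\}$. Let $k_1,\dots,k_m$ list $\sL$ increasingly and then $\sR$ decreasingly. Put $c_a=0$ for $a\leq|\sL|$ and $c_a=n-k_a$ otherwise. The conditions at the corners $0$, $n$ and $2n$ give, in this order,
\[
h_a\leq k_a\ \ (a\leq|\sL|),\qquad h_a\geq c_a,\qquad\#\{a:k_a\geq k\}\leq n-k+1.
\]
For $0\leq k\leq k_a$ set
\[
i_a(k)=\max\big(h_a-k,\ \#\{b<a:k_b\geq k\},\ c_a\big).
\]
These numbers lie in $[0,n-k]$ and increase strictly with $a$. They drop by $0$ or $1$ when $k$ grows by one. They satisfy $i_a(0)=h_a$ and $i_a(k_a)=c_a$. Together with the frozen entries they form a chain for $\varepsilon=-$, and Lemma~\ref{lem:paths} applies.
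\end{proof}

\section{Pure $n$-cubes}\label{sec:pure}

We now use the flagged modules with $\varepsilon=+$.

\begin{thm}\label{thm:pure}
For every root sequence $D$ there is an $n$-cube $X$ over $\K$ with $\tau_X=n!\,\pi_D$.
\end{thm}

\begin{proof}
Apply Construction~\ref{con:flag} to $\varepsilon=+$ and to the sets $\sL,\sR$ associated to $D$. The set $J_0=(D\cap[0,n])\cup[n+1,2n]$ has $m-1$ elements. The complexes
\[
G_d=\RHom_\cP(L_{J_0},M_0\tw{-d})\qquad(0\leq d\leq n),
\]
with $x_w$ acting by $y_w$, form a complex of graded modules with finite-dimensional total homology. We replace it by a quasi-isomorphic window complex $G$.

Fix $0\leq s\leq d\leq n$. For $0\leq k\leq s$ put
\[
C_k(J)=\RHom_\cP\big(L_J\tw d,\ \Kos(y_{k+1},\dots,y_s;M_k)\big).
\]
The terms of this Koszul complex are sums of twists $M_k\tw i$ with $d-i\in Z_k$. Let $k<s$. By Remark~\ref{rmk:window}, either $C_k(J)$ vanishes or we may replace $M_k$ by $A\otimes M_{k+1}$ in it. On the latter module $y_{k+1}$ is injective with cokernel $\bar A\otimes M_{k+1}$. On each $\bar A_h\otimes M_{k+1}$ the old operators differ from $1\otimes y_w$ by a nonzero scalar, which does not affect Koszul complexes. So \eqref{eq:branch} gives $C_k(J)\cong\bigoplus_{J'\prec J}C_{k+1}(J')$.

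By induction, $\Kos_s(G)_d=C_0(J_0)$ is a direct sum of complexes
\[
C_s(J)\cong\Sigma^{-\#\{j\in J:\,j>d\}}M_s(J\cup\{d\}),\qquad d\notin J.
\]
In a nonzero summand we have $J\setminus Z_s=Q_s$. For $d=n$ this gives $\#\{j>d\}=n-r_s$, and for $d=s$ it gives $\#\{j>d\}=m-1-s+l_s$. Combining this with the last assertion of Lemma~\ref{lem:paths}, we find the following.
\begin{itemize}
\item The complex $\bd_{n+s}G$ vanishes if $s\in\sR$. Otherwise its homology lies in degree $-n+r_s$.
\item The complex $\bd_{-s}G$ vanishes if $s\in\sL$. Otherwise its homology lies in degree $1-m-l_s$.
\item For $0\leq d\leq n$, the complex $\bd_dG$ vanishes if $d\in D$. Otherwise its homology lies in degree $1-m+\#(D\cap[0,d])$ and has dimension $\Delta(d,d_1,\dots,d_n)$.
\end{itemize}
Since $m-1=n+\#(D\cap[0,n])$, the degree rises by exactly one at each element of $D$. After shifting $G$, we therefore have $H_j(\bd_pG)=0$ unless $d_j<p<d_{j+1}$.

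For linear forms $\xi_1,\dots,\xi_n$ let $X$ be the cube with $X_R=G_{|R|}$, whose maps in direction $i$ are given by $\xi_i$. Let $|R|=s$. The total cofibers of $X$ over $[\emptyset,R]$ and $[R^c,\underline n]$ are the parts of degrees $s$ and $n$ of the Koszul complex of $(\xi_i)_{i\in R}$ on $G$. The vanishing of their homology in prescribed degrees is an open condition on $\xi$. The vanishing just proved holds when $(\xi_i)_{i\in R}=(x_1,\dots,x_s)$. As $\K$ is infinite, a general $\xi$ satisfies these conditions for all $R$ at once.

For such $\xi$ we have $\tau_X(p,j)=0$ unless $d_j<p<d_{j+1}$. In particular, the functional $g_X$ in \eqref{eq:euler} kills $v_{d_1},\dots,v_{d_n}$. So it is a multiple of $\det(-,v_{d_1},\dots,v_{d_n})$. Its values at $v_0,\dots,v_n$ show that the factor is $\pm n!$.
\end{proof}

\section{Relations along the boundary}\label{sec:relations}

Any $n+2$ of the forms $v_p$ satisfy a linear relation. In this section we lift these relations to complexes, using the flagged modules with $\varepsilon=-$.

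\begin{defn}
A \textbf{circuit} is a sequence $p_0<p_1<\dots<p_{n+1}<p_0+3n$ with $\Delta(p_1,\dots,p_{n+1})\neq0$. Its \textbf{weights} are the numbers $a_i=\Delta(p_0,\dots,\widehat{p_i},\dots,p_{n+1})$.
\end{defn}

\begin{thm}\label{thm:relations}
For every circuit and every $n$-cube $X$ over $\K$, the complex $(\bd_{p_0}X)^{\oplus a_0}$ is built from $a_i$ copies of $\Sigma^{1-i}\bd_{p_i}X$ for $1\leq i\leq n+1$.
\end{thm}

\begin{proof}
Applying a power of $\SSS$, we may assume that $0\leq p_0\leq n$. By Theorem~\ref{thm:sym}, it then suffices to prove the statement for all window complexes $G$ in place of $X$. Extend the circuit by $p_{i+n+2}=p_i+3n$ to a periodic set $\Pi$. Apply Construction~\ref{con:flag} to $\varepsilon=-$ and to the associated sets $\sL,\sR$. The set $J_0=[0,n]\setminus\Pi$ has $m-1$ elements. Let $p_u$ be the least element of $\Pi\cap[0,n]$.

Put $G^{(0)}=G$. For $0\leq d<n-k$ let $G^{(k+1)}_d$ be the fiber of $x_{k+1}\colon G^{(k)}_d\to G^{(k)}_{d+1}$. Then
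\[
G^{(k)}_0\cong\bd_{-k}G,\qquad G^{(k)}_{n-k}\cong\Sigma^{-k}\bd_{n+k}G.
\]
Let $N\in\cP$ carry a family $y_{k+1},\dots,y_{n+1}$ of sign $-$. We write $G^{(k)}\boxtimes N$ for the total complex of
\[
G^{(k)}_0\otimes N\to G^{(k)}_1\otimes N\tw{-1}\to\dots\to G^{(k)}_{n-k}\otimes N\tw{k-n}.
\]
The maps are $\sum_{w>k}x_w\otimes y_w$ with $x_{n+1}=0$, and the $d$-th term is shifted by $\Sigma^{-d}$. Put $C_k(J)=\RHom_\cP(L_J,G^{(k)}\boxtimes M_k)$ and $C_{n+1}(J)=0$. We decompose
\[
C=\Sigma^{m-1-u}C_0(J_0)
\]
in two ways.

First, the terms with index at least $d$ form a subcomplex $C_{\geq d}$. By Fact~\ref{fact}, the $d$-th subquotient vanishes unless $d=p_i$ for some $i$. In that case $d+\#\{j\in J_0:j>d\}=m-1+i-u$. So the subquotient is $\Sigma^{-i}\bd_{p_i}G\otimes M_0(J_0\cup\{p_i\})$. For $i=0$ the multiplicity is $a_0$, by Lemma~\ref{lem:paths}.

Second, we descend through the flagged modules. By Remark~\ref{rmk:window}, either $C_k(J)$ vanishes or we may replace $M_k$ by $A\otimes M_{k+1}$ in it. Filter $A$ by the value of $a_2+\dots+a_m$ on the basis elements $u^a$. This filtration is stable under $\mathbf P$ and $y_A$, and its factors are $\bar A_s\oplus y_A\bar A_s$. So $A\otimes M_{k+1}$ is filtered, compatibly with the operators, by modules
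\[
N\oplus y_{k+1}N,\qquad N=\bar A_s\otimes M_{k+1},\qquad y_{k+1}N\cong N\tw1.
\]
Group the terms of $G^{(k)}\boxtimes(N\oplus y_{k+1}N)$ by the twist of $N$. For $0\leq d<n-k$, the two terms containing $N\tw{-d}$ are joined by $x_{k+1}$, and they combine to $\Sigma^{-d}G^{(k+1)}_d\otimes N\tw{-d}$. Hence this complex is built from
\[
G^{(k)}_0\otimes N\tw1,\qquad G^{(k+1)}\boxtimes N,\qquad\Sigma^{k-n}G^{(k)}_{n-k}\otimes N\tw{k-n}.
\]
The scalar by which the old operators are rescaled on $N$ does not change the isomorphism type of the middle piece.

Apply \eqref{eq:branch} to the three pieces. The middle one contributes complexes $C_{k+1}(J')$. The first one contributes complexes $\bd_{-k}G\otimes\RHom_\cP(L_{J'}\tw{-1},M_{k+1})$. These vanish unless $J'\cup\{-1\}\in\cW_{k+1}$, which forces $k\in\sL$ and $\#\{j\in J':j>-1\}=m-1-l_k$. In the same way, the last piece contributes only if $k\in\sR$, and then $\#\{j\in J':j>n-k\}=r_k$. By induction, $C_0(J_0)$ is built from copies of
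\[
\Sigma^{1-m+l_k}\bd_{-k}G\quad(k\in\sL),\qquad\Sigma^{-n-r_k}\bd_{n+k}G\quad(k\in\sR).
\]
If $p_i=-k$, then $i-u=-1-l_k$. If $p_i=n+k$, then $i-u=n+2-m+r_k$. Thus $C$ is built from copies of $\Sigma^{-1-i}\bd_{p_i}G$ with $-n<p_i<0$, and of $\Sigma^{1-i}\bd_{p_i}G$ with $n<p_i\leq2n$.

Now the complex $(\bd_{p_0}G)^{\oplus a_0}\cong C_{\geq p_0}/C_{\geq p_0+1}$ is built from
\[
\Sigma C_{\geq p_0+1},\qquad C,\qquad\Sigma^{-1}(C/C_{\geq p_0}).
\]
We use the first decomposition for the outer two complexes and the second one for $C$. All resulting pieces have the form $\Sigma^{1-i}\bd_{p_i}G$ with $i>0$, or $\Sigma^{-1-i}\bd_{p_i}G$ with $i<0$, where $-n<p_i\leq2n$. By periodicity, the latter is $\Sigma^{1-i'}\bd_{p_{i'}}G$ for $i'=i+n+2$. So $(\bd_{p_0}G)^{\oplus a_0}$ is built from $a'_i$ copies of $\Sigma^{1-i}\bd_{p_i}G$ for $1\leq i\leq n+1$, where the $a'_i\geq0$ do not depend on $G$.

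It remains to identify these numbers. Window complexes with trivial action realize a spanning set of functionals in \eqref{eq:euler}. Taking Euler characteristics therefore gives $a_0v_{p_0}=\sum_{i\geq1}(-1)^{i-1}a'_iv_{p_i}$. By Cramer's rule, $a'_i=a_i$.
\end{proof}

\begin{notn}
For a table $\tau$ let $\tau_{\geq j}(p)=\sum_{h\geq j}(-1)^{h-j}\tau(p,h)$. To a circuit and an integer $j$ we associate the functional
\[
\varphi(\tau)=\sum_{i=1}^{n+1}a_i\,\tau_{\geq j+i-1}(p_i)-a_0\,\tau_{\geq j}(p_0).
\]
\end{notn}

\begin{cor}\label{cor:ineq}
For every $n$-cube $X$ and every such functional we have $\varphi(\tau_X)\geq0$. Equality holds if none of the truncations in $\varphi$ omits a nonzero entry of $\tau_X$.
\end{cor}

\begin{proof}
By the long exact homology sequence, the function $C\mapsto\sum_{h\geq j}(-1)^{h-j}\dim H_hC$ is subadditive on extensions. The full Euler characteristic is additive. Extend scalars to $\K$ and apply Theorem~\ref{thm:relations}.
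\end{proof}

\section{Decompositions into pure tables}\label{sec:decomposition}

We can now determine the cone of boundary tables, and then translate the result back to free complexes.

\begin{thm}[\textbf{Decomposition theorem}]\label{thm:main}
Let $\Bbbk$ be any field. The following are equivalent for a table $\tau$.
\begin{enumerate}
\item A positive multiple of $\tau$ is the boundary table of an $n$-cube over $\Bbbk$.
\item We have $\tau\geq0$, and $\varphi(\tau)\geq0$ for all circuits and all $j$.
\item There are root sequences $D^1<\dots<D^N$ and positive rational numbers $c_u$ with $\tau=\sum_uc_u\pi_{D^u}$.
\end{enumerate}
The extremal rays of this cone are exactly the rays spanned by pure tables.
\end{thm}

\begin{proof}
Corollary~\ref{cor:ineq} shows that (1) implies (2). The cube in Theorem~\ref{thm:pure} is defined over a localization of $\Bbbk[q]$. Its table depends on the ranks of finitely many matrices, so it survives specialization at a suitable closed point. Restricting scalars from the residue field, we obtain a cube over $\Bbbk$ whose table is a positive multiple of $\pi_D$. Taking direct sums shows that (3) implies (1).

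Assume (2). We say that a table \emph{lies over} $D$ if it vanishes at all $(p,j)$ with $p\leq d_j$. Shifting the indices of any root sequence far enough, we find one over which $\tau$ lies. Suppose inductively that
\[
\tau=\sum_uc_u\pi_{D^u}+\tau',
\]
where the $D^u$ form a chain below $D$, and where $\tau'\geq0$ lies over $D$. Let $c$ be the minimum of $\tau'/\pi_D$ on the support of $\pi_D$, and let it be attained at $(p',j)$. Then $\tau''=\tau'-c\pi_D$ is nonnegative, lies over $D$, and vanishes at $(p',j)$.

We claim that $\tau''(p,j)=0$ also for $d_j<p<p'$. The sequence
\[
p<p'<d_{j+1}<\dots<d_{j+n}
\]
is a circuit, with $a_0=\pi_D(p',j)>0$. Let $\varphi$ be the functional associated to this circuit and to $j$.

Let $D'\leq D$. Then $\pi_{D'}$ is supported at pairs $(b,h)$ with $b<d_{h+1}$. So its nonzero entries at $p$ and $p'$ have $h\geq j$, and those at $d_{j+i-1}$ have $h\geq j+i-1$. The truncations in $\varphi$ thus omit nothing. By Theorem~\ref{thm:pure} and Corollary~\ref{cor:ineq} we get $\varphi(\pi_{D'})=0$. It follows that $\varphi(\tau'')=\varphi(\tau)\geq0$.

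On the other hand, $\tau''$ lies over $D$. So all but two terms of $\varphi(\tau'')$ vanish, and
\[
0\leq\varphi(\tau'')=a_1\tau''(p',j)-a_0\tau''(p,j)=-a_0\tau''(p,j).
\]
This proves the claim.

Replace $d_j$ by $p'$, and likewise for all its translates. Since $\pi_D(p',j)\neq0$, the result is again a root sequence. By the claim, $\tau''$ lies over it. This completes the induction step, where we omit the summand $c\pi_D$ if $c=0$.

Each step increases $d_1+\dots+d_n$. Since $d_{j+n}=d_j+3n$, every $d_j$ tends to infinity. The remainders are supported inside the support of $\tau$, which is finite modulo periodicity. So the remainder is eventually zero, and (3) holds.

By (3), every extremal ray is pure. Conversely, suppose that $\pi_D$ is a sum of two tables in the cone. Then both are supported inside the support of $\pi_D$. Their functionals \eqref{eq:euler} kill $v_{d_1},\dots,v_{d_n}$, and hence both are multiples of $\pi_D$.
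\end{proof}

We recall from \cite[\S2]{F1} when three nonempty sets $\mathcal A_s\subseteq[0,n]$, indexed by $s\in\Z/3$, form a \emph{balanced degree triplet}. Let $\alpha_s=\min\mathcal A_s$. Call an integer a \emph{gap} of $\mathcal A_s$ if it lies between the extremes of $\mathcal A_s$ but not in $\mathcal A_s$. The conditions are that $\max\mathcal A_{s+1}=n-\alpha_s$, that $n$ equals $\alpha_0+\alpha_1+\alpha_2$ plus the total number of gaps, and that
\begin{equation}\label{eq:balanced}
\big|[\alpha_s,u]\setminus\mathcal A_s\big|+\big|[\alpha_s,u]\setminus(n-\mathcal A_{s+1})\big|\leq u-\alpha_s\qquad(\alpha_s\leq u\leq n).
\end{equation}
It is shown there that the degree sequences of every triplet of pure complexes are balanced.

\begin{cor}\label{cor:triplets}
Over every field, the extremal rays of the cone of homological data of squarefree complexes in $n$ variables are exactly the rays spanned by triplets of pure complexes. Every balanced degree triplet occurs.
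\end{cor}

\begin{proof}
Let $\tau_X$ be a multiple of $\pi_D$. By Remark~\ref{rmk:dictionary}, the generators of degree $d$ in the minimal resolution of $\SSS^sX$ are counted at the position $sn-d$. They lie in homological degree $d+j$, where $d_j<sn-d<d_{j+1}$.

Suppose that $\pi_D$ vanishes at a position $p\notin D$. By Lemma~\ref{lem:corner}, there is an interval of some radius $u<n$ around a corner which contains $p$ and $u+1$ elements of $D$. Then $\pi_D$ vanishes on this whole interval. Hence all positions between two consecutive nonzero positions on one side belong to $D$. So consecutive generating degrees of $\SSS^sX$ occur in consecutive homological degrees, and $X$ gives a triplet of pure complexes.

Now let a balanced triplet be given. Let $\Pi$ consist of the positions $sn-d$ with $s\in\Z$ and $d\in\mathcal A_s$. Let $D$ consist of the positions of the gaps, together with $sn,\dots,sn+\alpha_s-1$ for all $s$. This set has $n$ elements per period.

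Consider the positions within distance $u<n$ of the corner $sn$. If $u<\alpha_s$, they include $u+1$ elements of $D$ and none of $\Pi$. If $u\geq\alpha_s$, they include at most $u$ elements of $D$, by \eqref{eq:balanced}. By Lemma~\ref{lem:corner}, $D$ is a root sequence and $\pi_D$ is nonzero on $\Pi$. Every other position is a gap or lies at distance less than $\alpha_s$ from some corner $sn$, and $\pi_D$ vanishes there. So a cube with table proportional to $\pi_D$ realizes the triplet.

Finally, let $X$ give any triplet of pure complexes, and form $D$ from its degree sequences. Every pure table in a decomposition of $\tau_X$ vanishes on $D$, so their functionals \eqref{eq:euler} are proportional. Since $\tau_X$ has at most one nonzero entry for each $p$, these pure tables are proportional. Thus $\tau_X$ spans an extremal ray.
\end{proof}

\begin{cor}\label{cor:graded}
Let $F$ be a bounded minimal complex of finitely generated graded free modules over a polynomial ring over any field. Then there are integers $n$ and $s$, positive rational numbers $c_u$, and squarefree complexes $Y_u$ in $n$ variables, each giving a triplet of pure complexes, such that
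\[
\dat(F)=\sum_uc_u\dat(Y_u(s)).
\]
If $F$ resolves a module, then so does each $Y_u$. In particular, the cone of homological data of all graded free complexes, in any number of variables, is spanned by the twists of pure triplets. It does not depend on the field.
\end{cor}

\begin{proof}
Extend scalars to $\K$, and let $Y$ be as in Theorem~\ref{thm:pol}. Decompose $\tau_Y$ by Theorem~\ref{thm:main}, and realize the summands over $\Bbbk$. By Remark~\ref{rmk:dictionary} this is a decomposition of $\dat(Y)=n!\,\dat(F(-s))$. If $H_iF=0$, then $\tau_Y(d,i)=0$ for $0\leq d\leq n$. All summands are nonnegative, so $H_iY_u=0$ as well.
\end{proof}

\begin{thebibliography}{BEKS13}

\bibitem[APW91]{APW} H.~H. Andersen, P.~Polo and K.~Wen, \emph{Representations of quantum algebras}, Invent. Math. \textbf{104} (1991), 1--59.

\bibitem[AB07]{AB} F.~Ardila and S.~Billey, \emph{Flag arrangements and triangulations of products of simplices}, Adv. Math. \textbf{214} (2007), 495--524.

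\bibitem[BG18]{BG} F.~Beckert and M.~Groth, \emph{Abstract cubical homotopy theory}, arXiv preprint, March 2018.

\bibitem[Bei78]{Bei} A.~A. Beilinson, \emph{Coherent sheaves on $\mathbb P^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BEKS13]{BEKS} C.~Berkesch Zamaere, D.~Erman, M.~Kummini and S.~V Sam, \emph{Tensor complexes: multilinear free resolutions constructed from higher tensors}, J. Eur. Math. Soc. \textbf{15} (2013), 2257--2295.

\bibitem[BS08]{BS1} M.~Boij and J.~S\"oderberg, \emph{Graded Betti numbers of Cohen--Macaulay modules and the multiplicity conjecture}, J. Lond. Math. Soc. \textbf{78} (2008), 85--106.

\bibitem[BS12]{BS2} M.~Boij and J.~S\"oderberg, \emph{Betti numbers of graded modules and the multiplicity conjecture in the non-Cohen--Macaulay case}, Algebra Number Theory \textbf{6} (2012), 437--454.

\bibitem[EE17]{EE} D.~Eisenbud and D.~Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. \textbf{19} (2017), 2657--2695.

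\bibitem[EFW11]{EFW} D.~Eisenbud, G.~Fl{\o}ystad and J.~Weyman, \emph{The existence of equivariant pure free resolutions}, Ann. Inst. Fourier \textbf{61} (2011), 905--926.

\bibitem[ES09]{ES} D.~Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem[ErS16]{ErS} D.~Erman and S.~V Sam, \emph{Supernatural analogues of Beilinson monads}, Compos. Math. \textbf{152} (2016), 2545--2562.

\bibitem[Fl{\o}12a]{F1} G.~Fl{\o}ystad, \emph{Triplets of pure free squarefree complexes}, arXiv:1207.2071.

\bibitem[Fl{\o}12b]{F2} G.~Fl{\o}ystad, \emph{Zipping Tate resolutions and exterior coalgebras}, arXiv:1212.3675.

\bibitem[FS94]{FS} S.~Fomin and R.~P. Stanley, \emph{Schubert polynomials and the nilCoxeter algebra}, Adv. Math. \textbf{103} (1994), 196--207.

\bibitem[GV85]{GV} I.~Gessel and G.~Viennot, \emph{Binomial determinants, paths, and hook length formulae}, Adv. Math. \textbf{58} (1985), 300--321.

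\bibitem[PW91]{PW} B.~Parshall and J.-P. Wang, \emph{Quantum linear groups}, Mem. Amer. Math. Soc. \textbf{89} (1991), no.~439.

\bibitem[Yan00]{Y1} K.~Yanagawa, \emph{Alexander duality for Stanley--Reisner rings and squarefree $\mathbb N^n$-graded modules}, J. Algebra \textbf{225} (2000), 630--645.

\bibitem[Yan04]{Y2} K.~Yanagawa, \emph{Derived category of squarefree modules and local cohomology with monomial ideal support}, J. Math. Soc. Japan \textbf{56} (2004), 289--308.

\end{thebibliography}

\end{document}
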